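\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{cite}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Lebesgue constants of sparse spectra]{A note on the Lebesgue constants of sparse spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a set $\Lambda$ of positive integers, let $U(\Lambda)$ be the supremum of the norms of the Fourier partial sum operators on the continuous functions with spectrum in $\Lambda$. We prove that
$$
U(\Lambda)^7\log N\gtrsim(\log|\Lambda|)^{3/2}
$$
for every nonempty $\Lambda\subset\{1,\dots,N\}$. Thus the Lebesgue constants of every spectrum of power density grow at least like a fixed power of $\log N$. It also follows that a set of uniform convergence has at most $\exp(C(\log N)^{2/3})$ elements up to $N$, and we construct one with at least $\exp((\log N)^{1/3-o(1)})$ elements up to $N$.
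\end{abstract}

\maketitle

\section{Introduction}

For a continuous function $f$ on $\T=\R/\Z$, write
$$
S_Mf(t):=\sum_{|k|\leq M}\widehat f(k)e^{2\pi ikt}.
$$
The norm of $S_M$ on $C(\T)$, the Lebesgue constant, has order $\log M$, and by a theorem of Landau the same is true on the disc algebra. Thinner spectra can behave better. Given a set $\Lambda$ of positive integers, let $C_\Lambda$ be the space of continuous functions with spectrum in $\Lambda$, and put
$$
U(\Lambda):=\sup_{M\geq1}\|S_M\|_{C_\Lambda\to C_\Lambda}.
$$
This quantity is finite exactly when every $f\in C_\Lambda$ has a uniformly convergent Fourier series. In that case $\Lambda$ is called a \emph{set of uniform convergence}, or a UC set.

Sidon sets are UC sets, and they have $O(\log N)$ elements up to $N$. Fig\`a-Talamanca \cite{FT} found a UC set that is not a Sidon set. Further examples were built from sums of lacunary sets \cite{Tr} and by random selection \cite{LQR}. All of these have at most a power of $\log N$ elements up to $N$.

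Lower bounds for $U(\Lambda)$ are known mainly for special spectra. Answering a question of Ul'yanov, Oskolkov \cite{Os} showed that the $k$-th powers do not form a UC set; see also Arkhipov and Oskolkov \cite{AO}, who treat polynomial spectra by exponential sums. Kashin and Tzafriri \cite{KT} proved that a random subset of $\{1,\dots,N\}$ of density $\delta$ satisfies
$$
U(\Lambda)\gtrsim\log\Big(2+\frac{\delta N}{\log N}\Big)
$$
with high probability. For arbitrary spectra, the best result we know of is that of Fournier and Pigno \cite{FP}: a UC set contains no parallelepipeds of large dimension. This excludes the primes, but as a density estimate it gives only $|\Lambda\cap[1,N]|\lesssim N^{1-\delta}$ for some $\delta>0$ depending on $U(\Lambda)$. It leaves open the problem of power density: must $U(\Lambda)$ be large whenever $\Lambda\subset[1,N]$ has $N^{\eps}$ elements, and if so, how large?

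We answer this with a bound that depends only on the cardinality of $\Lambda$.

\begin{theorem}\label{thm-main}
There is an absolute constant $c>0$ such that, for all $N\geq2$ and all nonempty $\Lambda\subset\{1,\dots,N\}$,
$$
U(\Lambda)\geq c\,\bigg(\frac{(\log|\Lambda|)^{3/2}}{\log N}\bigg)^{1/7}.
$$
In particular, if $|\Lambda|\geq N^\eps$, then $(\log N)^{1/14}\lesssim_\eps U(\Lambda)\lesssim\log N$.
\end{theorem}

Together with a construction, this shows that the fastest growth of a UC set is exponential in a fractional power of $\log N$.

\begin{theorem}\label{thm-uc}
Every UC set $\Lambda$ satisfies
$$
|\Lambda\cap[1,N]|\leq\exp\big(C\,U(\Lambda)^{14/3}(\log N)^{2/3}\big),\qquad N\geq2,
$$
with $C$ absolute. On the other hand, there are a UC set $\Lambda$ and $c>0$ such that, for all large $N$,
$$
|\Lambda\cap[1,N]|\geq\exp\bigg(c\Big(\frac{\log N}{\log\log N}\Big)^{1/3}\bigg).
$$
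\end{theorem}

We do not determine the optimal exponents. The gap between $1/14$ and $1$ in Theorem \ref{thm-main} remains, as does the gap between $1/3$ and $2/3$ in Theorem \ref{thm-uc}.

We view partial sums through the triangular matrix, as in the recent proof by Chen and Fu \cite{CF} that the $N$-th partial sum operator on bounded Dirichlet series has norm of order $\log N$. They find a product set in the spectrum on which the partial sum acts as the main triangle projection. Following Kwapie\'n and Pe{\l}czy\'nski \cite{KP}, they then test it on the discrete Hilbert matrix, which is bounded but has a large pairing with the triangular matrix. A general spectrum contains no product set. We read the triangular matrix from the measures that represent the partial sums, and use sums in the group, through the identity $\chi(x+y)=\chi(x)\chi(y)$. The test is a weighted Hilbert matrix, and a martingale estimate takes the place of Hilbert's inequality.

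\section{Proof}

The lower bound holds for characters of any finite abelian group $G$, taken in any order. Let $\chi_1,\dots,\chi_n$ be distinct characters of $G$, where $n\geq2$. Their \emph{basis constant} is the least $U\geq1$ such that
$$
\max_G\Big|\sum_{j\leq M}c_j\chi_j\Big|\leq U\max_G\Big|\sum_{j\leq n}c_j\chi_j\Big|
$$
for all $M\in[n]:=\{1,\dots,n\}$ and all complex $c_j$.

\begin{theorem}\label{thm-group}
There is an absolute constant $c>0$ such that $U^7\log|G|\geq c(\log n)^{3/2}$.
\end{theorem}

To deduce Theorem \ref{thm-main}, let $G$ be the subgroup of $\T$ of order $8N$. Bernstein's inequality gives $\|f\|_\infty\leq2\max_G|f|$ for $f\in C_\Lambda$. Hence the exponentials with frequencies in $\Lambda$ have basis constant at most $2U(\Lambda)$ on $G$. The first part of Theorem \ref{thm-uc} is Theorem \ref{thm-main} applied to $\Lambda\cap[1,N]$.

By the Hahn--Banach theorem, there are complex measures $\mu_M$ on $G$, $M\in[n]$, which factor the triangular matrix:
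\begin{equation}\label{eq-triangle}
\int_G\chi_j\,d\mu_M=\mathbf 1_{j\leq M},\qquad|\mu_M|(G)\leq U.
\end{equation}
We shall use two elementary tools. First, if $|\varphi|\geq t$ on a nonempty finite set $V$, then sorting the values of $\varphi$ by quadrant gives $W\subset V$ with
\begin{equation}\label{eq-quadrant}
|W|\geq|V|/4,\qquad\Big|\avg_W\varphi\Big|\geq t/\sqrt2.
\end{equation}
Second, Azuma's inequality, applied to real and imaginary parts, shows that complex martingale differences $d_l$ with $|d_l|\leq K$ satisfy
\begin{equation}\label{eq-azuma}
\Prob\Big(\Big|\sum_{0\leq l<R}d_l\Big|\geq t\Big)\leq4\exp\Big(-\frac{t^2}{4K^2R}\Big).
\end{equation}

Let $\kappa>0$ be a sufficiently small absolute constant, and set
\begin{gather*}
L=\log n,\qquad\beta=\frac1{20U},\qquad R=\Big\lfloor\frac{\beta L}{20}\Big\rfloor,\\
A=\kappa\beta^{7/2}L,\qquad T=\kappa\beta^{5/2}L^{1/2},\qquad B=\frac{2\log|G|}{L}.
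\end{gather*}
To prove Theorem \ref{thm-group}, we assume until the end of Section \ref{subsec-growth} that
\begin{equation}\label{eq-assume}
\log|G|\leq\beta AT=\kappa^2\beta^7L^{3/2},
\end{equation}
and we derive a contradiction. Since $|G|\geq n$, we have $B\geq2$ and $L^{1/2}\geq\kappa^{-2}\beta^{-7}$. It follows that $R\geq\beta L/30$ and
\begin{equation}\label{eq-param}
\beta T\geq L^{1/4}\geq\frac1\kappa,\qquad
BT\leq2\kappa^2\beta^6A,\qquad
\frac{T^2}{\beta^2}+A\log\frac1\beta\leq60\kappa\beta^2R.
\end{equation}
In particular $T\leq60\kappa\beta^2R$, the numbers $U$, $1/\beta$ and $R$ are at most $L$, and $e^{\beta T}\geq L^{10}$. These facts will be used without further comment.

\subsection{Tame sets}
For nonempty $Y\subset G$, write
$$
g_Y(j):=\avg_{y\in Y}\chi_j(y),\qquad j\in[n].
$$
We call $X\subset G$ \emph{tame on} $I\subset[n]$ if there are sets $Y,Z\subset G$, with $Y$ nonempty, such that
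\begin{itemize}
\item[(T1)] $|g_Y(j)|\geq e^{-2\beta T}$ for all $j\in I$;
\item[(T2)] $|Z|\leq\beta^{-2A}|Y|$;
\item[(T3)] for each $x\in X$, the proportion of $y\in Y$ with $x+y\notin Z$ is at most $e^{-6T}$.
\end{itemize}
Tameness passes to subsets of $I$. The model case is that $Y$ is a subgroup on which the $\chi_j$, $j\in I$, are trivial, and $X$ lies in few cosets of $Y$. The plan is to show that a few tame sets cannot account for \eqref{eq-triangle}, and that some of the remaining mass of $\mu_M$ lies in a new tame set.

Tame sets come from an extremal problem. For nonempty $I\subset[n]$, define
$$
\Phi(I):=\max_{\emptyset\neq Y\subset G}|Y|\min_{j\in I}|g_Y(j)|^A,\qquad\Psi(I):=|I|\,\Phi(I)^{1/B}.
$$
Taking $Y=\{0\}$ shows that $1\leq\Phi\leq|G|$, and $\Phi$ can only increase when $I$ shrinks. Therefore
\begin{equation}\label{eq-psi}
|I|\leq\Psi(I)\leq|I|\sqrt n,\qquad\Psi(I')\geq\frac{|I'|}{|I|}\Psi(I)\quad(\emptyset\neq I'\subset I).
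\end{equation}
We call $I$ \emph{stable} if $\Psi(I')\leq\Psi(I)$ for all nonempty $I'\subset I$.

\begin{lemma}\label{lem-tame}
Let $I$ be stable, let $(w_j)_{j\in I}$ be a probability vector with $w_j\leq e^{6T}/|I|$, and put $P=\sum_jw_j\chi_j$. If $I^\circ\subset I$ and $|I^\circ|\geq e^{-6T}|I|$, then $\{x:|P(x)|\geq\beta\}$ is tame on some $I'\subset I^\circ$ with $|I'|\geq|I^\circ|/2$.
\end{lemma}

\begin{proof}
Let $Y_0$ attain the maximum in $\Phi(I)$, and put $g=g_{Y_0}$ and $\eta=\min_I|g|$. By \eqref{eq-assume}, $\eta\geq|G|^{-1/A}\geq e^{-\beta T}$. Let $\nu$ be the uniform probability on $I^\circ$ and $\sigma=(w+\nu)/2$, so that $\sigma_j\leq e^{6T}/|I|$. We claim that every nonempty $W\subset G$ satisfies
\begin{equation}\label{eq-upper}
\|g_W/g\|_{L^2(\sigma)}\leq\lambda_W+e^{-T},\qquad\lambda_W:=\big(e^{9BT}|Y_0|/|W|\big)^{1/A}.
\end{equation}
Indeed, if $I''=\{j\in I:|g_W(j)|>\lambda_W\eta\}$ is nonempty, then $\Phi(I'')\geq e^{9BT}\Phi(I)$. Stability gives $|I''|\leq e^{-9T}|I|$, so $\sigma(I'')\leq e^{-3T}$. Since $|g_W/g|\leq e^{T/2}$ on $I''$ and $|g_W/g|\leq\lambda_W$ on the rest of $I$, the claim follows.

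Put $\delta=\beta^2/100$ and
$$
Y:=\Big\{y\in Y_0:\operatorname{Re}\sum_{j\in I}\sigma_j\frac{\chi_j(y)}{g(j)}\geq1-\delta\Big\}.
$$
The real part in this definition is at most $1/\eta$ and has mean $1$ over $Y_0$. Hence $|Y|\geq\delta\eta|Y_0|\geq e^{-T}|Y_0|$. Suppose that $W\subset Y$ and $|W|\geq e^{-7T}|Y|$. Then $\lambda_W\leq\exp(13BT/A)$, so \eqref{eq-param} and \eqref{eq-upper} give $\|g_W/g\|_{L^2(\sigma)}^2\leq1+\delta$. The real part of the $\sigma$-mean of $g_W/g$ is at least $1-\delta$. Thus $\|g_W/g-1\|^2_{L^2(\sigma)}\leq3\delta$, and so
\begin{equation}\label{eq-close}
\|g_W/g-1\|^2_{L^2(w)}\leq6\delta,\qquad\|g_W/g-1\|^2_{L^2(\nu)}\leq6\delta.
\end{equation}
Taking $W=Y$, we see that $|g_Y|\geq\eta/2$ on a set $I'$ containing at least half of $I^\circ$. This is (T1).

Now let $Q=\sum_jw_j\chi_j/g(j)$ and $Z=\{z:|Q(z)|\geq\beta/2\}$. If $Z$ is nonempty, then \eqref{eq-quadrant} gives $W\subset Z$ with $|W|\geq|Z|/4$ and
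$$
\frac{\beta}{2\sqrt2}\leq\Big|\avg_WQ\Big|\leq\|g_W/g\|_{L^2(w)}\leq\sqrt2\,(\lambda_W+e^{-T}).
$$
So $\lambda_W\geq\beta/5$, and $|Z|\leq4e^{10BT}(5/\beta)^A|Y|$. Since $5/\beta\leq\beta^{-2}/4$ and $4e^{10BT}\leq4^A$, we obtain (T2).

Finally, suppose that (T3) fails at a point $x$ with $|P(x)|\geq\beta$. If $x+y\notin Z$, then $|Q(x+y)-P(x)|\geq\beta/2$. By \eqref{eq-quadrant} there is $W\subset Y$ with $|W|\geq e^{-7T}|Y|$ and
$$
\frac{\beta}{2\sqrt2}\leq\Big|\avg_{y\in W}Q(x+y)-P(x)\Big|=\Big|\sum_jw_j\chi_j(x)\Big(\frac{g_W(j)}{g(j)}-1\Big)\Big|.
$$
By \eqref{eq-close} the right side is at most $\sqrt{6\delta}<\beta/4$, a contradiction.
\end{proof}

\subsection{A weighted Hilbert matrix}\label{subsec-hilbert}
Throughout this subsection, we fix $I_*\subset[n]$ with $\Psi(I_*)\geq n^{3/4}$, and sets $X_1,\dots,X_a$ that are tame on $I_*$, where $0\leq a\leq10U$. Let $Y_b,Z_b$ be the sets associated with $X_b$. Put $X=X_1\cup\dots\cup X_a$ and $\Omega=Y_1\times\dots\times Y_a$; if $a=0$, then $X$ is empty and $\Omega$ is a point. We choose $M\in I_*$ and $y\in\Omega$ independently and uniformly at random.

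We first build a chain of stable sets around $M$. Any nonempty $K\subset[n]$ can be partitioned into stable \emph{pieces} by repeatedly removing, from what remains, a subset that maximizes $\Psi$. Any nonempty $I\subset[n]$ can be split into three consecutive \emph{parts} $I^-<J<I^+$ with $|I^-|=|I^+|=\lfloor|I|/3\rfloor$. Here and below, ties are broken by a fixed rule. Let $I_0$ be the piece of $I_*$ containing $M$. Given $I_l$, split it into $I_l^-,J_l,I_l^+$, take the part containing $M$, and let $I_{l+1}$ be the piece of that part containing $M$. Set
$$
\eps_l:=-1,\ 0,\ 1\quad\text{according as}\quad M\in I_l^-,\ J_l,\ I_l^+.
$$
The set $I_l$ determines $I_0,\dots,I_{l-1}$. Given $I_l$, the point $M$ is uniform in $I_l$, so $\eps_l$ has conditional mean zero.

\begin{lemma}\label{lem-chain}
With probability at least $1-e^{-5T}$,
\begin{equation}\label{eq-chain}
\Psi(I_l)\geq e^{-5R}\Psi(I_*)\ \text{ for all }l<R,\qquad\#\{l<R:\eps_l=1\}\geq R/4.
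\end{equation}
\end{lemma}

\begin{proof}
Let $I$ be the piece of $K$ containing a uniformly random point of $K$. If $I$ was removed from the remainder $K'$, then $\Psi(I)\geq\Psi(K')\geq\Psi(K)|K'|/|K|$ by \eqref{eq-psi}. The remainders are nested, so $\Prob(\Psi(I)\leq t\Psi(K))\leq t$ for all $t>0$. Hence $\E\,\Psi(I)^{-1/2}\leq2\Psi(K)^{-1/2}$. By \eqref{eq-psi} and the Cauchy--Schwarz inequality, passing to one of three parts multiplies the expectation of $\Psi^{-1/2}$ by at most $\sqrt3$. Therefore
$$
\E\,\Psi(I_l)^{-1/2}\leq4^R\Psi(I_*)^{-1/2},\qquad l<R.
$$
By Markov's inequality, the first assertion fails with probability at most $Re^{-R}$.

When the first assertion holds, $|I_l|\geq n^{1/4}e^{-5R}\geq20$, and so $|I_l^+|\geq0.3|I_l|$. Applying \eqref{eq-azuma} to $d_l=\mathbf 1_{\eps_l=1}-|I_l^+|/|I_l|$, we see that the second assertion fails on a further event of probability at most $4e^{-R/1600}$. The sum of the two bounds is at most $e^{-5T}$.
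\end{proof}

Next we build a chain of sets around $y$. For $y\in G^a$, write $s(y)=y_1+\dots+y_a$. For nonempty $\Gamma\subset\Omega$ and $I\subset I_*$, put
$$
h_\Gamma(j):=\avg_{y\in\Gamma}\chi_j(s(y)),\qquad
E(I,\Gamma):=\avg_{j\in I}|h_\Gamma(j)|^2,\qquad
p(\Gamma):=\frac{|\Gamma|}{|\Omega|}.
$$
Since $2\beta a\leq1$, property (T1) gives $|h_\Omega|=\prod_b|g_{Y_b}|\geq e^{-T}$ on $I_*$. Let $\alpha=\beta^2/(1000T)$ and $\mathcal P_{-1}=\{\Omega\}$. Among the partitions of $\Omega$ that refine $\mathcal P_{l-1}$, let $\mathcal P_l$ maximize
\begin{equation}\label{eq-energy}
\sum_{\Gamma\in\mathcal P_l}p(\Gamma)^{1+\alpha}E(I_l,\Gamma)^2.
\end{equation}
Thus $\mathcal P_l$ depends only on $l$ and $I_l$. Let $\Gamma_l$ be the cell of $\mathcal P_l$ containing $y$. We call the level $l$ \emph{balanced} if $E(J_l,\Gamma_l)\geq E(I_l,\Gamma_l)/2>0$.

\begin{lemma}\label{lem-survive}
With probability at least $3e^{-5T}$,
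\begin{equation}\label{eq-survive}
p(\Gamma_R)\geq e^{-5T/\alpha},\qquad E(I_l,\Gamma_l)\geq e^{-5T/2}\ \text{ for all }l<R,
\end{equation}
and at most $65T$ of the levels $l<R$ are unbalanced.
\end{lemma}

\begin{proof}
Let $k_l$ be the number of unbalanced levels less than $l$, and put
$$
\omega_l:=p(\Gamma_l)^\alpha E(I_l,\Gamma_l)^2(12/13)^{k_l}\in[0,1].
$$
We check that $(\omega_l)$ is a submartingale. Given $I_l$ and $\Gamma_l$, the pair $(M,y)$ is uniform on $I_l\times\Gamma_l$. Hence $E(I_{l+1},\Gamma_l)$ has conditional mean $E(I_l,\Gamma_l)$. If $l$ is unbalanced, its conditional variance is at least $E(I_l,\Gamma_l)^2/12$, because $M\in J_l$ with probability at least $1/3$. Moreover, merging the cells of $\mathcal P_{l+1}$ inside $\Gamma_l$ cannot increase the sum that $\mathcal P_{l+1}$ maximizes. This means that
$$
\E\big[p(\Gamma_{l+1})^\alpha E(I_{l+1},\Gamma_{l+1})^2\,\big|\,I_{l+1},\Gamma_l\big]\geq p(\Gamma_l)^\alpha E(I_{l+1},\Gamma_l)^2.
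$$
So $(\omega_l)$ is a submartingale, and in the same way $\E\,\omega_0\geq\E\,E(I_0,\Omega)^2\geq e^{-4T}$.

Stop at the first $l\leq R$ with $\omega_l<e^{-5T}$, or at $R$ if there is none. By optional stopping, $\omega_l\geq e^{-5T}$ for all $l\leq R$ with probability at least $e^{-4T}-e^{-5T}\geq3e^{-5T}$. This event implies all three assertions.
\end{proof}

For a balanced level $l$, we write $h=h_{\Gamma_l}$ and define the polynomials
$$
P_l:=\frac{\sum_{j\in J_l}|h(j)|^2\chi_j}{\sum_{j\in J_l}|h(j)|^2},\qquad
Q_l:=\frac{\sum_{j\in J_l}\overline{h(j)}\,\chi_j}{\sum_{j\in J_l}|h(j)|^2}.
$$
For an unbalanced level, we set $P_l=Q_l=0$. Both polynomials depend only on $l$, $I_l$ and $\Gamma_l$, and $|P_l|\leq1$. Our test function is
$$
H:=\frac1R\sum_{0\leq l<R}\eps_lP_l.
$$
When the $I_l$ are triadic intervals and $h=1$, the coefficient of $\chi_j$ in $RH$ is $\eps_l/|J_l|$ for $j\in J_l$. So $RH$ is a triadic model of the row $\sum_{j\neq M}\chi_j/(M-j)$ of the Hilbert matrix. As in \cite{CF,KP}, its pairing with the triangular matrix is large: by \eqref{eq-triangle},
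\begin{equation}\label{eq-pairing}
\int_GH\,d\mu_M=\frac1R\,\#\{l<R:\ l\text{ is balanced and }\eps_l=1\}.
\end{equation}
The next lemma says that $P_l(x)$ can be recovered from the single point $x+s(y)$.

\begin{lemma}\label{lem-recover}
Fix $M\in I_*$, $l<R$ and $x\in G$. The proportion of $y\in\Omega$ for which $|Q_l(x+s(y))-P_l(x)|\geq\beta/2$ is at most $e^{-6T}$.
\end{lemma}

\begin{proof}
It suffices to prove this within each cell $\Gamma\in\mathcal P_l$ for which the level is balanced. Let $\Gamma'\subset\Gamma$ have relative size $t\in[e^{-7T},1)$. Let $E,E',E''$ be the values of $E(I_l,\cdot)$ at $\Gamma,\Gamma',\Gamma\setminus\Gamma'$, and put $\Delta=\avg_{I_l}|h_{\Gamma'}-h_\Gamma|^2$. Splitting $\Gamma$ does not increase \eqref{eq-energy}, so
$$
t^{1+\alpha}(E')^2+(1-t)^{1+\alpha}(E'')^2\leq E^2.
$$
Since $h_\Gamma=th_{\Gamma'}+(1-t)h_{\Gamma\setminus\Gamma'}$, we also have $E+t\Delta\leq tE'+(1-t)E''$. The Cauchy--Schwarz inequality now gives
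$$
(E+t\Delta)^2\leq E^2\big(t^{1-\alpha}+(1-t)^{1-\alpha}\big)\leq E^2\big(1+t(t^{-\alpha}-1+\alpha)\big).
$$
Hence $\Delta\leq\frac12(t^{-\alpha}-1+\alpha)E\leq\beta^2E/100$, and this bound is trivial for $t=1$.

Because the level is balanced, $\sum_{J_l}|h_\Gamma|^2\geq|I_l|E/6$. Therefore
$$
\Big|\avg_{y\in\Gamma'}Q_l(x+s(y))-P_l(x)\Big|
=\frac{\big|\sum_{j\in J_l}\overline{h_\Gamma(j)}\chi_j(x)\big(h_{\Gamma'}(j)-h_\Gamma(j)\big)\big|}{\sum_{j\in J_l}|h_\Gamma(j)|^2}
\leq\sqrt{\frac{6\Delta}E}<\frac\beta4.
$$
If the lemma failed in $\Gamma$, then \eqref{eq-quadrant} would give a set $\Gamma'$ violating this inequality.
\end{proof}

We can now prove the substitute for Hilbert's inequality: $H$ is small on most of $X$.

\begin{lemma}\label{lem-hilbert}
The probability that both $p(\Gamma_R)\geq e^{-5T/\alpha}$ and
$$
|\mu_M|\big(\{x\in X:|H(x)|\geq\beta\}\big)>1/100
$$
is at most $e^{-5T}$.
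\end{lemma}

\begin{proof}
Give each triple $(M,y,x)\in I_*\times\Omega\times G$ the mass $|\mu_M|(\{x\})/(|I_*||\Omega|)$. Fix $b\leq a$ and consider the triples with
$$
p(\Gamma_R)\geq e^{-5T/\alpha},\qquad x\in X_b,\qquad|H(x)|\geq\beta.
$$
We show that they have total mass at most $U(R+2)e^{-6T}$. The lemma then follows from Markov's inequality, since $100aU(R+2)\leq e^T$.

Discard the triples with $x+y_b\notin Z_b$, and those with $|Q_l(x+s(y))-P_l(x)|\geq\beta/2$ for some $l<R$. By (T3) and Lemma \ref{lem-recover}, we lose mass at most $U(R+1)e^{-6T}$. For a remaining triple, let $z$ be obtained from $y$ by replacing $y_b$ with $x+y_b$. Then
$$
z\in\widetilde\Omega:=Y_1\times\dots\times Z_b\times\dots\times Y_a,\qquad s(z)=x+s(y).
$$
Put $Q_l^\flat=Q_l\mathbf 1_{|Q_l|\leq2}$. Since $|P_l|\leq1$ and $|H(x)|\geq\beta$, we have
\begin{equation}\label{eq-large}
\Big|\sum_{0\leq l<R}\eps_lQ_l^\flat(s(z))\Big|\geq\frac{\beta R}2.
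\end{equation}

For $y'\in\Omega$ and $z\in\widetilde\Omega$, let $F(M,y',z)$ be the indicator of \eqref{eq-large}, with the polynomials $Q_l$ formed from the pair $(M,y')$. These polynomials are the same for all $y'$ in one cell of $\mathcal P_R$. So a remaining triple has $F(M,y',z)=1$ for at least $e^{-5T/\alpha}|\Omega|$ points $y'$. For fixed $M$ and $x$, the map $y\mapsto z$ is injective. Hence the number of $y$ for which $(M,y,x)$ remains is at most
$$
\frac{e^{5T/\alpha}}{|\Omega|}\sum_{y'\in\Omega}\sum_{z\in\widetilde\Omega}F(M,y',z),
$$
which does not depend on $x$.

Now fix $y'$ and $z$, and let $M$ vary. The number $Q_l^\flat(s(z))$ is determined by $I_l$, so the terms in \eqref{eq-large} are martingale differences bounded by $2$. By \eqref{eq-azuma}, the average of $F(M,y',z)$ over $M$ is at most $4e^{-\beta^2R/64}$. Also $|\widetilde\Omega|\leq\beta^{-2A}|\Omega|$ by (T2). Thus the remaining triples have mass at most
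$$
4U\exp\Big(\frac{5000\,T^2}{\beta^2}+2A\log\frac1\beta-\frac{\beta^2R}{64}\Big),
$$
and by \eqref{eq-param} this is at most $Ue^{-6T}$.
\end{proof}

\subsection{The mass of the representing measures}\label{subsec-growth}
Comparing Lemma \ref{lem-hilbert} with \eqref{eq-pairing} produces a new tame set.

\begin{lemma}\label{lem-step}
Let $I_*$, $a$ and $X$ be as in Section \ref{subsec-hilbert}. There are $I'\subset I_*$ with $\Psi(I')\geq e^{-6R}\Psi(I_*)$ and a set $X_{a+1}$, tame on $I'$, such that
$$
|\mu_M|(X_{a+1}\setminus X)\geq1/10\qquad\text{for all }M\in I'.
$$
\end{lemma}

\begin{proof}
Call $(M,y)$ good if it satisfies the conclusions of Lemmas \ref{lem-chain} and \ref{lem-survive} and lies outside the event in Lemma \ref{lem-hilbert}. Good pairs have probability at least $e^{-5T}$. For a good pair, \eqref{eq-pairing} gives
$$
\int_GH\,d\mu_M\geq\frac14-\frac{65T}R\geq0.24,
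\qquad\text{while}\qquad
\int_X|H|\,d|\mu_M|\leq\beta U+\frac1{100}=0.06.
$$
So there is $l<R$ with $\int_{G\setminus X}|P_l|\,d|\mu_M|\geq0.18$, and this level is necessarily balanced. The set where $|P_l|<\beta$ contributes at most $0.05$ to the integral. Hence
\begin{equation}\label{eq-new}
|\mu_M|\big(\{|P_l|\geq\beta\}\setminus X\big)\geq1/10.
\end{equation}

By the pigeonhole principle, there is a fixed $l$ such that $(M,y)$ is good and satisfies \eqref{eq-new} with probability at least $e^{-5T}/R\geq e^{-6T}$. By averaging, we may also fix $y$ and $I_l$ so that this happens for all $M$ in a set $I^\circ\subset I_l$ with $|I^\circ|\geq e^{-6T}|I_l|$. The polynomial $P_l$ is now fixed. Its coefficients form a probability vector on the stable set $I_l$, and by \eqref{eq-survive} they are at most $6e^{5T/2}/|I_l|$. Lemma \ref{lem-tame} shows that $X_{a+1}:=\{|P_l|\geq\beta\}$ is tame on some $I'\subset I^\circ$ with $|I'|\geq|I^\circ|/2$. Finally, \eqref{eq-psi} and \eqref{eq-chain} give $\Psi(I')\geq\frac12e^{-6T-5R}\Psi(I_*)\geq e^{-6R}\Psi(I_*)$.
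\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-group}]
Start with $I_*=[n]$, and apply Lemma \ref{lem-step} successively for $a=0,1,\dots,\lfloor10U\rfloor$, each time replacing $I_*$ by $I'$. This is allowed, since the earlier sets remain tame and
$$
\Psi(I_*)\geq ne^{-6Ra}\geq ne^{-3R/\beta}\geq n^{3/4}
$$
at each step. For $M$ in the last set $I'$, we obtain $\lfloor10U\rfloor+1$ disjoint subsets of $G$, each of $|\mu_M|$-measure at least $1/10$. This contradicts $|\mu_M|(G)\leq U$. So \eqref{eq-assume} is false, and $\log|G|>\kappa^2(20U)^{-7}(\log n)^{3/2}$.
\end{proof}

\subsection{The triangular matrix modulo one}
It remains to construct the set in Theorem \ref{thm-uc}. We use the known fact that the $n\times n$ triangular matrix can be approximated entrywise by a matrix of rank $O(\log^3n)$; see \cite{ALSV,KMR}. We need a version with integer vectors, so we include the proof.

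\begin{lemma}\label{lem-rank}
Let $k\geq1$, $m=96k^2$ and $D=km$. There are $u_j,v_M\in\{-1,0,1\}^D$, for $0\leq j,M<2^k$, such that
$$
\big|\langle u_j,v_M\rangle-m\mathbf 1_{j<M}\big|\leq m/4\qquad\text{for all }j,M.
$$
\end{lemma}

\begin{proof}
To each dyadic subinterval $I$ of $[0,2^k)$, attach an independent uniformly random vector $\xi_I\in\{\pm1\}^m$. The vectors $u_j$ and $v_M$ consist of $k$ blocks of length $m$. For $1\leq l\leq k$, let $I$ be the dyadic interval of length $2^l$ containing $j$. The $l$-th block of $u_j$ is $\xi_I$ if $j$ lies in the left half of $I$, and is zero otherwise. Define $v_M$ in the same way, with right halves in place of left halves.

The levels at which $j$ and $M$ share an interval contribute exactly $m\mathbf 1_{j<M}$ to $\langle u_j,v_M\rangle$. The other levels contribute a sum of at most $km$ independent signs. By Hoeffding's inequality, this sum exceeds $m/4$ in modulus with probability at most $2e^{-m/(32k)}=2e^{-3k}$. Since $4^k\cdot2e^{-3k}<1$, some choice works for all pairs.
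\end{proof}

With these vectors, put $q=2m$ and
$$
\lambda_j:=(2^k+j)q^D+\sum_{i=1}^Du_{j,i}\,q^{i-1},\qquad x_M:=\sum_{i=1}^Dv_{M,i}\,q^{-i}.
$$
The integers $\lambda_j$ increase with $j$. They form a set $\Lambda_k\subset[N_k,4N_k]$ with $2^k$ elements, where $N_k=2^{k-1}q^D$. The number $q^Dx_M$ is an integer, and $q^{i-1}x_M$ is within $1/(q(q-1))$ of $v_{M,i}/q$ modulo one. By Lemma \ref{lem-rank}, the distance from $\lambda_jx_M$ to $\frac12\mathbf 1_{j<M}$ modulo one is therefore at most
$$
\frac18+\frac D{q(q-1)}<\frac16.
$$
Fix a smooth function $\phi$ on $\T$ that equals $0$ on $[-\frac16,\frac16]$ and $1$ on $[\frac13,\frac23]$. Then $\phi(\lambda_jx_M)=\mathbf 1_{j<M}$ exactly. So for $f(t)=\sum_jc_je^{2\pi i\lambda_jt}$ we have
$$
\sum_{j<M}c_je^{2\pi i\lambda_jt}=\sum_{r\in\Z}\widehat\phi(r)f(t+rx_M).
$$
It follows that $U(\Lambda_k)\leq C_0:=\sum_r|\widehat\phi(r)|$ for every $k$.

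Let $\Lambda=\bigcup_k\Lambda_k$ and $f\in C_\Lambda$. Since $N_{k+1}\geq8N_k$, the sum of the first $k$ blocks of the Fourier series of $f$ is a de la Vall\'ee Poussin mean of $f$, and has norm at most $3\|f\|_\infty$. Each block thus has norm at most $6\|f\|_\infty$, and $U(\Lambda)\leq3+6C_0$. So $\Lambda$ is a UC set. Finally, $\log N_k\lesssim k^3\log(2k)$. If $4N_k\leq N<4N_{k+1}$, then $k\gtrsim(\log N/\log\log N)^{1/3}$ and $|\Lambda\cap[1,N]|\geq2^k$. This proves the second part of Theorem \ref{thm-uc}. \qed

\vspace{0.2cm}

\noindent\textbf{AI Disclosure.}
This note, including its proofs, was produced by Claude, an AI system made by Anthropic. The idea of viewing partial sums through the triangular matrix comes from \cite{CF,KP}, and our test function resembles a row of the Hilbert matrix used there. The partitions in Section \ref{subsec-hilbert} use the standard energy increment method from Szemer\'edi's regularity lemma. The extremal choices that trade size against bias are in the spirit of the spreadness arguments of Kelley, Lovett and Meka \cite{KLM}. Lemma \ref{lem-rank} is a form of the known bound in \cite{ALSV}.

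\end{document}
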